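\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Err}{\mathcal{E}}

\title{Calibrated Stochastic Approximation with Applications to\\ $Q$-Learning with Arbitrary Linear Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$Q$-learning with linear function approximation can diverge even when the features represent the optimal function $Q^*$ exactly. To repair this, we study a stochastic approximation (SA) algorithm that keeps its temporal differences nearly orthogonal to polynomials in the features and the predicted value. We prove finite-sample bounds whenever the underlying operator contracts in some $L^p$ norm along the sample path.

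The result is an incremental, model-free variant of $Q$-learning that works for arbitrary features and every discount factor $\gamma$. Suppose that each action is tried with probability at least $\eta$, and let $p$ be an even integer with $\rho=\gamma\eta^{-1/p}<1$. After $T$ steps of one trajectory, the average error is at most $2/(1-\rho)$ times the error of approximating $Q^*$, plus a dimension-free term $O(T^{-1/(2p)})$. Neither Bellman completeness nor ergodicity is assumed, and the behavior policy may be adaptive. Consequently, for every fixed discount factor and number of actions, linear realizability of $Q^*$ alone suffices for learning a near-optimal policy in polynomial time. A matrix gain gives the rate $\tilde O(T^{-1/p})$, whose exponent is optimal up to the rounding of $p$. When the feature covariance is nondegenerate, a restarted version recovers the weights of a realizable $Q^*$ with squared error $O(\log\log T/T)$.
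\end{abstract}

\section{Introduction}

Reinforcement learning (RL) on a large state space depends on function approximation, and the simplest architecture is a linear combination of $d$ given features. For evaluating a policy from its own trajectory, this architecture is well understood. TD-learning converges for arbitrary features, and its error is within a constant factor of the best that the features allow \cite{tvr97}.

Control is harder. $Q$-learning with linear function approximation can diverge \cite{baird}, and understanding control with function approximation has been a recognized open problem since \cite{sutton}; see \cite{cm26} for a recent account. Chen, Zhang, Doan, Clarke and Maguluri \cite{source} obtained finite-sample bounds for this algorithm by viewing it as nonlinear stochastic approximation (SA) with Markovian noise. They need an inequality that ties together the features, the behavior policy and the discount factor $\gamma$. They also show that, with $m$ actions and a full set of features, no behavior policy satisfies it once $\gamma^2\geq 1/m$. Later variants of $Q$-learning are stable without this inequality. However, their guarantees need not become small when the optimal function $Q^*$ is well approximated by the features.

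What one would like is the analogue for control of the theorem for TD-learning. That is, we seek an efficient incremental algorithm, for arbitrary features and every $\gamma<1$, whose error is governed by the approximation error of $Q^*$ alone. This paper provides one.

\subsection{Main Contributions}

\textbf{Finite-Sample Analysis of Calibrated SA.} We introduce an SA algorithm for fixed-point equations with linear features. Up to a vanishing error, its fitting step does not increase the $L^p$ distance to any linear function of the features. A contraction in $L^p$ therefore survives function approximation. The resulting bound (Theorem \ref{thm:sa}) requires no stationary distribution and no mixing time.

\medskip\noindent
\textbf{$Q$-Learning with Arbitrary Features in Polynomial Time.} If each action is tried with probability at least $\eta$, then the Bellman optimality operator contracts in $L^p$ for all
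\begin{equation}\label{eq:pstar}
p>p^*:=\frac{\log(1/\eta)}{\log(1/\gamma)}.
\end{equation}
This gives the desired guarantee for control (Theorem \ref{thm:q}), including under $\epsilon$-greedy exploration. In particular, if $Q^*$ is linear with a weight vector of norm at most $B$, an $\epsilon$-optimal policy can be learned in time $d\cdot\mathrm{poly}(B,1/\epsilon)$ for every fixed $\gamma$ and $m$ (Corollary \ref{cor:poly}). To our knowledge, no polynomial-time algorithm that learns from trajectories was known under this assumption alone. A restarted version produces a convergent sequence of weight vectors with the parametric rate (Theorem \ref{thm:weights}).

\medskip\noindent
\textbf{The Price of a Large Discount Factor.} The degree of the polynomial above is of order $\log m/(1-\gamma)$. For data from a given behavior policy this is unavoidable, since no estimator has a worst-case error of smaller order than $T^{-1/p^*}$ (Proposition \ref{prop:lower}). Our algorithm attains $\tilde O(T^{-1/p})$, where $p$ is the least even integer above $p^*$.

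\subsection{Related Literature}

\textbf{$Q$-Learning with Linear Function Approximation.} The unmodified algorithm converges under conditions on the features and the behavior policy \cite{melo,source,leelim}. Under suitable nearly greedy exploration its iterates are bounded \cite{meyn,lxz}, but it may miss a realizable $Q^*$ \cite{gt,mm26}. Gradient corrections \cite{maei}, a second time scale \cite{carvalho} and regularization \cite{limlee} lead to a stationary point or to the solution of a modified equation. A target network with truncation gives finite-sample bounds for every $\gamma$ \cite{ccm}. The residual error there measures how far the function class is from being closed under the Bellman operator (Bellman completeness), and it can be large when $Q^*$ is realizable.

Averaging architectures are stable by design \cite{gordon,tvr96,wang26}. Aggregating states with similar features gives a bound in terms of the approximation error of $Q^*$, with the factor $2/(1-\gamma)$ \cite{tvr96,ajs}. In general it needs a number of cells exponential in $d$.

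\medskip\noindent
\textbf{Learning under Realizability Alone.} The closest result is that of Xie and Jiang \cite{xj}. They learn a realizable $Q^*$ from independent samples under a strong coverage condition, using functions outside the given class as we do. Their sample size is polynomial in all parameters, including $1/(1-\gamma)$, which ours is not. Their algorithm enumerates the class, which takes time exponential in $d$ for linear features. Policy search by importance sampling \cite{kmn} also needs a search over the class. The approach of \cite{vdlk} replaces completeness by reweighting with occupancy ratios.

Linear realizability does not permit sample or time bounds that are polynomial in both the dimension and the horizon \cite{was,kane}, the latter under complexity assumptions. Further lower bounds hold for data that do not form trajectories \cite{wfk,foster}. For a fixed finite horizon one can regress backward from the last stage \cite{was}. This does not extend to discounted problems, because the truncated value functions need not be linear.

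\medskip\noindent
\textbf{Calibration.} Our rule for making predictions is the defensive forecasting of Vovk, Takemura and Shafer \cite{vts}. The property that it enforces is a form of low-degree multicalibration \cite{hkrr,gksz}. The idea that a calibrated predictor competes with a whole class under convex losses comes from omniprediction \cite{omni}; see \cite{dwork} for an online version with kernels. Calibration of Bellman targets has been used for policy evaluation \cite{vdlk2}, and $L^p$ analyses of value iteration go back to \cite{munos}. The new observation here is that calibration of degree $p-1$ can take the place of Bellman completeness.

\section{Calibrated SA with Dependent Noise}\label{sec:sa}

Let $\X$ be a finite set, whose size appears in none of our bounds. Consider the equation
\[
f^*=\HH(f^*),\qquad \HH:[-1,1]^{\X}\to[-1,1]^{\X}.
\]
We observe points $X_0,X_1,\dots$ of $\X$ and, at each of them, one noisy evaluation of $\HH$. We are also given features $\phi:\X\to\R^d$ with $\|\phi(x)\|\leq1$, where $\|\cdot\|$ is the Euclidean norm.

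Fix an even integer $p\geq2$ and let $D=\binom{d+p-1}{p-1}$. Let $\chi:\R^{d+1}\to\R^D$ list the monomials of degree $p-1$, each multiplied by the square root of its multinomial coefficient. Then $\chi(a)^\top\chi(b)=(a^\top b)^{p-1}$. For a candidate value $q\in[-1,1]$ define
\[
\psi(q,x)=\chi\big((q,\phi(x))/\sqrt2\big),\qquad\text{so that}\qquad\|\psi(q,x)\|\leq1.
\]
Fix a delay $J\geq2$ and set $W_0=\dots=W_{J-1}=0$. Each iterate $W_k\in\R^D$ determines an estimate $f_k\in[-1,1]^{\X}$, as described below. At step $k$ the algorithm predicts $q_k=f_k(X_k)$, obtains a noisy evaluation $y_k$ of $\HH(f_{k+1})(X_k)$, and updates
\begin{equation}\label{eq:alg}
W_{k+J}=W_k+g_k,\qquad g_k=(y_k-q_k)\,\psi(q_k,X_k).
\end{equation}
Thus $J$ vectors are updated in turn. The basic choice is $J=2$, in which case each of two estimates supplies the targets for the other.

We consider two gains. The \emph{identity gain} is $\Sigma_k\equiv I$. The \emph{matrix gain} is given by $\Sigma_0=\dots=\Sigma_{J-1}=I$ and $\Sigma_{k+J}=\Sigma_k+g_kg_k^\top$. The value $f_k(x)$ is computed, when needed, from the univariate polynomial
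\[
h_{k,x}(q)=W_k^\top\Sigma_k^{-1}\psi(q,x).
\]
If $h_{k,x}(-1)\leq0$, then $f_k(x)=-1$. Otherwise, if $h_{k,x}(1)\geq0$, then $f_k(x)=1$. In the remaining case the polynomial changes sign on $[-1,1]$, and $f_k(x)$ is the first bisection point at which $|h_{k,x}|\leq1/(2k+2)$. In all three cases,
\begin{equation}\label{eq:root}
h_{k,x}(f_k(x))\,(y-f_k(x))\leq\frac1{k+1}\qquad\text{for all }y\in[-1,1].
\end{equation}

Let $\{\F_k\}$ be a filtration for which $X_0,\dots,X_k$ and $y_0,\dots,y_{k-1}$ are $\F_k$-measurable. Because $J\geq2$, both $f_k$ and $f_{k+1}$ are $\F_k$-measurable.

\begin{assumption}\label{as:noise}
For all $k$ we have $\E[y_k\mid\F_k]=\HH(f_{k+1})(X_k)$ and $\E[(y_k-q_k)^2\mid\F_k]\leq\sigma^2$, where $\sigma\geq2$. When the matrix gain is used, we also have $|y_k|\leq1$.
\end{assumption}

\begin{assumption}\label{as:contraction}
There is $\rho\in(0,1)$ such that, for all $k$ and all $f\in[-1,1]^{\X}$,
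\[
|\HH(f)(X_k)-f^*(X_k)|^p\leq\rho^p\sum_{x\in\X}\PP(X_{k+1}=x\mid\F_k)\,|f(x)-f^*(x)|^p.
\]
\end{assumption}

Assumption \ref{as:contraction} bounds the error of the current target by the error at the next sample. It takes the place of the negative drift assumption in \cite{source}, but it does not involve the features. The process $\{X_k\}$ need not be Markovian, and it may depend on the iterates.

\subsection{Finite-Sample Bounds for Calibrated SA}

For a random sequence $\{\xi_k\}$ write
\[
\|\xi_k\|_T=\Big(\frac1T\sum_{k=0}^{T-1}\E|\xi_k|^p\Big)^{1/p}.
\]
The approximation error of a weight vector $\theta$ is
\[
\Err_T(\theta)=\|\phi(X_k)^\top\theta-f^*(X_k)\|_T\;\leq\;\Err_\infty(\theta):=\max_{x\in\X}|\phi(x)^\top\theta-f^*(x)|.
\]
The statistical error will be measured by
\begin{equation}\label{eq:rate}
r_T=\begin{cases}(\sigma^2J/T)^{1/(2p)}&\text{for the identity gain},\\[2pt]
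\big(6JD\log(1+2T)/T\big)^{1/p}&\text{for the matrix gain}.\end{cases}
\end{equation}

\begin{theorem}\label{thm:sa}
Under Assumptions \ref{as:noise} and \ref{as:contraction}, Algorithm \eqref{eq:alg} satisfies, for all $T\geq1$ and $\theta\in\R^d$,
\begin{equation}\label{eq:main}
\|q_k-f^*(X_k)\|_T\leq\frac{2\Err_T(\theta)+4(1+\|\theta\|)\,r_T}{1-\rho}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:proof}. Only $f^*$ has to be approximated by the features. The functions $\HH(f_k)$ met along the way may be far from linear.

With the identity gain, $W_k$ never has to be formed, because
\begin{equation}\label{eq:kernel}
h_{k,x}(q)=\sum_{i<k,\ i\equiv k\ (\mathrm{mod}\ J)}(y_i-q_i)\,\mathcal K\Big(\frac{qq_i+\phi(x)^\top\phi(X_i)}2\Big),\qquad\mathcal K(t)=t^{p-1}.
\end{equation}
A different kernel removes the need to choose $p$. The next two corollaries are proved in Appendix \ref{app:sa}.

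\begin{corollary}\label{cor:free}
Suppose that $h_{k,x}$ is defined by \eqref{eq:kernel} with $\mathcal K(t)=t/(2-t)$, and that Assumption \ref{as:noise} holds. Then \eqref{eq:main} holds, with the identity-gain value of $r_T$, for every even $p$ and every $\rho$ that satisfy Assumption \ref{as:contraction}.
\end{corollary}

For Markovian samples we can also bound the error under the stationary distribution $\mu$. Write $\|f\|_{p,\mu}=(\sum_x\mu(x)|f(x)|^p)^{1/p}$. Let $t_\delta$ be the least $t\geq1$ such that the $t$-step distribution of the chain, from every initial point, is within $\delta$ of $\mu$ in total variation.

\begin{corollary}\label{cor:markov}
In Theorem \ref{thm:sa}, suppose that $\{X_k\}$ is a time-homogeneous Markov chain with respect to $\{\F_k\}$ and that $J\geq t_{1/T}+1$. Let $K$ be independent of the data and uniform on $\{0,\dots,T-1\}$. Then
\[
\big(\E\|f_K-f^*\|_{p,\mu}^p\big)^{1/p}\leq\frac{2\Err_T(\theta)+6(1+\|\theta\|)\,r_T}{1-\rho}.
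\]
\end{corollary}

\subsection{Proof of Theorem \ref{thm:sa}}\label{sec:proof}

We first explain the idea. The usual update with linear features aims to make the residuals $y_k-q_k$ orthogonal to the features. This allows a comparison of errors in $L^2$, where $\HH$ may be expansive. For a comparison in $L^p$, the residuals should instead be orthogonal to $(q_k-\phi(X_k)^\top\theta)^{p-1}$. This expression involves the unknown $\theta$, but it is a linear function of $\psi(q_k,X_k)$. It therefore suffices to keep the single vector $\sum_kg_k$ small, and rule \eqref{eq:root} is designed to do so.

\begin{lemma}\label{le:calibration}
Let $v\in\R^D$ and $\Gamma=2JD\log(1+2T)$. Under Assumption \ref{as:noise}, the following hold.
\begin{enumerate}[(1)]
\item With the identity gain, $\E\big|\sum_{k<T}v^\top g_k\big|\leq\|v\|\sqrt{2\sigma^2JT}$.
\item With the matrix gain, $\big|\sum_{k<T}v^\top g_k\big|^2\leq\Gamma\big(J\|v\|^2+\sum_{k<T}(v^\top g_k)^2\big)$ on every sample path.
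\end{enumerate}
\end{lemma}

Let $\bar y_k=\HH(f_{k+1})(X_k)$ be the mean of the target. The second lemma says that the predictions are almost as close to each linear function as these means are.

\begin{lemma}\label{le:nonexpansive}
Let $\theta\in\R^d$ and $M=\sqrt{2(1+\|\theta\|^2)}$. Under Assumption \ref{as:noise},
\[
\|q_k-\phi(X_k)^\top\theta\|_T\leq\|\bar y_k-\phi(X_k)^\top\theta\|_T+Mr_T.
\]
\end{lemma}

Both lemmas are proved in Appendix \ref{app:sa}. To finish, let $e=\|q_k-f^*(X_k)\|_T$. Since $f_{k+1}$ is $\F_k$-measurable and $q_{k+1}=f_{k+1}(X_{k+1})$, Assumption \ref{as:contraction} gives
\[
\E|\bar y_k-f^*(X_k)|^p\leq\rho^p\,\E|q_{k+1}-f^*(X_{k+1})|^p.
\]
Sum over $k<T$ and use $|q_T-f^*(X_T)|\leq2$ and $T^{-1/p}\leq r_T$ to get
\[
\|\bar y_k-f^*(X_k)\|_T\leq\rho\,(e^p+2^p/T)^{1/p}\leq\rho e+2r_T.
\]
This shift of the time index is the reason that no mixing assumption is needed. By Lemma \ref{le:nonexpansive} and two triangle inequalities,
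\[
e\leq\|\bar y_k-f^*(X_k)\|_T+2\Err_T(\theta)+Mr_T\leq\rho e+2\Err_T(\theta)+(M+2)r_T.
\]
As $M+2\leq4(1+\|\theta\|)$, this proves \eqref{eq:main}.\qed

\section{Applications in Reinforcement Learning}\label{sec:rl}

Consider a Markov decision process (MDP) with a finite state space $\mathcal S$, a set $\mathcal A$ of $m\geq2$ actions, transition probabilities $P(s'\mid s,a)$, reward function $\mathcal R$ and discount factor $\gamma\in(0,1)$. We scale the rewards so that $|\mathcal R|\leq1-\gamma$, which puts all values in $[-1,1]$. Let $V^\pi$ and $Q^\pi$ be the value functions of a policy $\pi$, and let $V^*$ and $Q^*$ be the optimal ones. The function $Q^*$ is the fixed point of the Bellman optimality operator
\[
\HH(Q)(s,a)=\mathcal R(s,a)+\gamma\sum_{s'}P(s'\mid s,a)\max_{a'}Q(s',a').
\]
We apply Section \ref{sec:sa} with $\X=\mathcal S\times\mathcal A$ and $f^*=Q^*$. The features are arbitrary apart from $\|\phi(s,a)\|\leq1$. We write $Q_\theta=\phi^\top\theta$, and call $Q^*$ \emph{realizable} if $Q^*=Q_{\theta^*}$ for some $\theta^*$.

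\subsection{Calibrated $Q$-Learning with Linear Function Approximation}

At step $k$ the learner observes $X_k=(S_k,A_k)$, its reward, and a successor $S_k'$. The successor is $\F_{k+1}$-measurable and has law $P(\cdot\mid X_k)$ given $\F_k$. \emph{Calibrated $Q$-learning} is Algorithm \eqref{eq:alg} with the usual target:
\begin{equation}\label{eq:q}
W_{k+J}=W_k+\Big(\mathcal R(X_k)+\gamma\max_{a}f_{k+1}(S_k',a)-q_k\Big)\psi(q_k,X_k),\qquad q_k=f_k(X_k).
\end{equation}
It sees the states only through their features and uses no importance weights. With the identity gain it stores $JD$ numbers, or else the past samples in the form \eqref{eq:kernel}.

To relate \eqref{eq:q} to ordinary $Q$-learning, take $p=2$ and the identity gain, and write $W_k=(w_0,w)$. When $w_0<0$, the root of $h_{k,x}$ is the linear estimate $\phi(x)^\top w/|w_0|$. The vector $w$ accumulates the temporal difference times the feature vector, and $1/|w_0|$ acts as a stepsize chosen by the data. For $p>2$ the estimate is a nonlinear function of the features.

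\begin{assumption}\label{as:explore}
There is $\eta\in(0,1)$ such that, for all $k$ and all $(s',a')$,
\[
\PP(X_{k+1}=(s',a')\mid\F_k)\geq\eta\,P(s'\mid X_k).
\]
\end{assumption}

This assumption covers three standard ways of sampling.
\begin{enumerate}[(a)]
\item \emph{One trajectory.} Here $S_{k+1}=S_k'$, and every action has probability at least $\eta$ given the history and the current state. Every fixed behavior policy with full support qualifies. So does every $\epsilon$-greedy rule, with $\eta=\epsilon/m$.
\item \emph{Episodes.} The actions are uniform. After each transition, a fair coin decides whether $S_{k+1}=S_k'$ or $S_{k+1}$ is drawn from an initial distribution $\nu$. Here $\eta=1/(2m)$, whatever the MDP.
\item \emph{Independent samples.} The $X_k$ are drawn from a distribution $\mu$ with $P(s'\mid s,a)\leq C\mu(s',a')$ for all $s,a,s',a'$, as in \cite{xj}. Here $\eta=1/C$.
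\end{enumerate}

\subsection{Finite-Sample Convergence Guarantees}

From now on $p$ is an even integer larger than the number $p^*$ in \eqref{eq:pstar}, and
\[
\rho=\gamma\eta^{-1/p}<1.
\]
We first verify the contraction property. The proofs for this section are in Appendix \ref{app:rl}.

\begin{proposition}\label{prop:contraction}
Under Assumption \ref{as:explore}, for all $k$ and all $Q\in\R^{\X}$,
\[
|\HH(Q)(X_k)-Q^*(X_k)|^p\leq\rho^p\sum_x\PP(X_{k+1}=x\mid\F_k)\,|Q(x)-Q^*(x)|^p.
\]
\end{proposition}

\begin{theorem}\label{thm:q}
Consider Algorithm \eqref{eq:q} under Assumption \ref{as:explore}. For $T\geq1$ and $\theta\in\R^d$, let $r_T$ be given by \eqref{eq:rate} with $\sigma=2$, and put
\[
\Delta_T=\frac{2\Err_T(\theta)+6(1+\|\theta\|)\,r_T}{1-\rho}.
\]
\begin{enumerate}[(1)]
\item The predictions satisfy $\|q_k-Q^*(X_k)\|_T\leq\Delta_T$.
\item In setting (a), the greedy actions $\hat a_k\in\arg\max_af_k(S_k,a)$ satisfy
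\[
\frac1T\sum_{k<T}\E\big[V^*(S_k)-Q^*(S_k,\hat a_k)\big]\leq2\eta^{-1/p}\Delta_T.
\]
\item Suppose that the hypotheses of Corollary \ref{cor:markov} hold, and that the transition matrix of $\{X_k\}$ satisfies Assumption \ref{as:explore} at every point of $\X$. Let $\nu$ be a distribution with $\mu(s,a)\geq\eta\,\nu(s)$ for all $(s,a)$, and let $\hat\pi$ be greedy for $f_K$. Then
\[
\E\|f_K-Q^*\|_{p,\mu}\leq\Delta_T,\qquad \E\|V^*-V^{\hat\pi}\|_{p,\nu}\leq\frac{2\eta^{-1/p}}{1-\rho}\,\Delta_T.
\]
\item With $J=2$ and the kernel of Corollary \ref{cor:free}, the algorithm has no tuning parameter, and
\[
\limsup_{T\to\infty}\frac1T\sum_{k<T}\E|q_k-Q^*(X_k)|\leq\frac2{1-\gamma}\inf_\theta\|Q_\theta-Q^*\|_\infty.
\]
\end{enumerate}
\end{theorem}

By part (2), if $Q^*$ is realizable, then $\epsilon$-greedy exploration with respect to $f_k$ produces greedy actions that are asymptotically optimal on average. Ordinary $Q$-learning does not have this property \cite{gt}. Part (3) includes the sampling model of \cite{source}, with $\nu$ the stationary distribution of the states. Applied to episodes, it gives a result with no condition on the dynamics.

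\begin{corollary}\label{cor:poly}
Let $\epsilon\in(0,1)$ and $B\geq0$. Let $p$ be the least even integer with $p\geq2\log(2m)/(1-\gamma)$, and set
\[
T=\bigg\lceil\Big(\frac{96(1+B)}{(1-\gamma)^2\epsilon}\Big)^{4p}\bigg\rceil,\qquad J=\lceil\log_2T\rceil+1.
\]
In setting (b), calibrated $Q$-learning with the identity gain uses $T$ transitions and $O\big(mT^2(d+p\log(pT))\big)$ arithmetic operations. For every MDP, its output satisfies
\[
\E\sum_s\nu(s)\big(V^*(s)-V^{\hat\pi}(s)\big)\leq\epsilon+\frac{32}{(1-\gamma)^2}\min_{\|\theta\|\leq B}\|Q_\theta-Q^*\|_\infty.
\]
\end{corollary}

\subsection{Convergence of the Weight Vector}

The bounds in \cite{source} concern the weight vector itself, and their hypothesis implies a lower bound on the feature covariance. We now show that such a lower bound is enough for the parametric rate, at every discount factor.

\begin{assumption}\label{as:excite}
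There are $\kappa\in(0,1]$ and an integer $n_0\geq1$ such that, for all $k\geq0$ and $n\geq n_0$,
\[
\PP\Big(\frac1n\sum_{i=k}^{k+n-1}\phi(X_i)\phi(X_i)^\top\succeq\kappa I\ \Big|\ \F_k\Big)\geq\frac78.
\]
\end{assumption}

For a Markov chain with $\E_\mu[\phi\phi^\top]\succeq2\kappa I$, one can take $n_0=\lceil128\,t_{1/4}/\kappa^2\rceil$. The assumption also holds, for some $\kappa$ and $n_0$, under every adaptive rule in setting (a), provided that all states communicate and the $d$ features are linearly independent. See Appendix \ref{app:excite}.

We combine calibrated $Q$-learning with two standard devices, restarts on shrinking balls \cite{jn} and selection by majority \cite{hs}. Given $B\geq1$ and $\beta\in(0,1)$, define
\[
c=(1-\rho)\sqrt\kappa,\qquad n_*=\max\big\{n_0,\lceil18(3000/c)^{2p}\rceil\big\},\qquad b_j=2^{-j}B,
\]
and $N_j=\lceil8\log((j+1)(j+2)/\beta)\rceil$. Start from $\theta_0=0$. Epoch $j=0,1,\dots$ has three steps.
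\begin{enumerate}[(1)]
\item Run Algorithm \eqref{eq:alg} afresh $N_j$ times, on consecutive blocks of $4^jn_*$ samples. Use $J=2$, the identity gain, and the targets
\begin{equation}\label{eq:recenter}
y_k=\frac{\mathcal R(X_k)+\gamma\max_aQ[f_{k+1}](S_k',a)-Q_{\theta_j}(X_k)}{6b_j},\qquad Q[f]=Q_{\theta_j}+6b_j\operatorname{clip}(f),
\end{equation}
where $\operatorname{clip}$ truncates to $[-1/3,1/3]$.
\item For each run, let $\hat\vartheta$ minimize $\sum_k(q_k-\phi(X_k)^\top\vartheta)^2$ over $\vartheta\in\R^d$. The candidate from that run is $\theta_j+6b_j\hat\vartheta$.
\item Choose a candidate that is within $b_j/3$ of more than half of the candidates, or choose $\theta_j$ if there is none. Let $\theta_{j+1}$ be its projection onto the ball of radius $b_j$ around $\theta_j$.
\end{enumerate}
Let $\hat\theta_T$ be the latest $\theta_j$ available after $T$ samples.

\begin{theorem}\label{thm:weights}
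Suppose that Assumptions \ref{as:explore} and \ref{as:excite} hold. Then $\hat\theta_T$ converges on every sample path. Moreover, for each $\theta$ with $\|\theta\|\leq B$, with probability at least $1-\beta$ we have for all $T\geq1$:
\[
\|\hat\theta_T-\theta\|\leq\frac{864}{(1-\rho)\sqrt\kappa}\,\|Q_\theta-Q^*\|_\infty+5B\sqrt{\frac{n_*}{T}\log\frac{3+\log T}{\beta}}.
\]
\end{theorem}

If $Q^*=Q_{\theta^*}$ with $\|\theta^*\|\leq B$, then $\|\hat\theta_T-\theta^*\|^2=O(\log\log T/T)$ on this event. The discount factor now affects only the constant, through a factor of order $\kappa^{-p}$ for fixed $\gamma$, $\eta$ and $p$.

\subsection{Discussion about the Exponent $p$}

Our bounds deteriorate as $p^*$ grows. The following proposition shows that this is a feature of the problem, even with one feature and a rapidly mixing chain. The example is the familiar combination lock.

\begin{proposition}\label{prop:lower}
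Let $\gamma\in(0,1)$, $\eta\in(0,1/2]$ and $T\geq1$, and put $\lambda=(1-\gamma)\gamma^2(2T)^{-1/p^*}$. There are two MDPs with two actions, which share their transitions, initial state, behavior policy and a scalar feature $\phi$, with the following properties.
\begin{enumerate}[(1)]
\item We have $\lambda\leq\phi\leq1$ and $Q^*=\theta^*\phi$, where $\theta^*=0$ in the first MDP and $\theta^*=1$ in the second.
\item Each action has probability at least $\eta$. The chain $\{X_k\}$ is irreducible and aperiodic, and $t_\delta\leq2\lceil\log_2(1/\delta)\rceil$ for $\delta\in(0,1)$.
\item For any estimators $\hat Q$ and $\hat\theta$ based on the first $T$ transitions,
\[
\max_{\theta^*\in\{0,1\}}\E\|\hat Q-Q^*\|_{1,\mu}\geq\frac\lambda4,\qquad\max_{\theta^*\in\{0,1\}}\PP\Big(|\hat\theta-\theta^*|\geq\frac12\Big)\geq\frac14.
\]
\end{enumerate}
\end{proposition}

For fixed $d$ and geometric mixing, Theorem \ref{thm:q} (3) with the matrix gain gives the error $\tilde O(T^{-1/p})$ in the realizable case. We may take $p\leq p^*+2$, so the exponent is optimal up to rounding. The example also satisfies Assumption \ref{as:excite} with $\kappa=\lambda^2$ and $n_0=1$. Estimating the weights can therefore require of order $\kappa^{-p^*/2}$ samples, and the power of $1/\kappa$ in Theorem \ref{thm:weights} must grow linearly with $p^*$.

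For the uniform behavior policy, $p^*<2$ holds exactly when $\gamma^2<1/m$. This is the threshold in \cite[Proposition 3.3]{source}. Beyond it, a realizable $Q^*$ can still be learned in polynomial time. What is lost is a rate $T^{-1/2}$ that holds uniformly over the features.

\section{Conclusion}

We have given a variant of $Q$-learning whose error, for arbitrary linear features and every discount factor, is controlled by the approximation error of $Q^*$. It learns from one trajectory, allows adaptive exploration, and runs in polynomial time when the discount factor and the number of actions are fixed. The degree of the polynomial is large when $\gamma$ is close to one, as it must be for data from a general behavior policy. It remains open whether the coverage condition of \cite{xj} permits a running time that is also polynomial in $1/(1-\gamma)$.

\appendix

\section{Proofs of the Technical Results in Section \ref{sec:sa}}\label{app:sa}

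\subsection{Proof of Lemma \ref{le:calibration}}

Each $g_k$ with $k<T$ enters exactly one of $W_T,\dots,W_{T+J-1}$, and no later $g_k$ enters any of them. Hence
\begin{equation}\label{eq:sum}
\sum_{k<T}g_k=\sum_{j=0}^{J-1}W_{T+j}.
\end{equation}

(1) We have $W_k^\top g_k=h_{k,X_k}(q_k)(y_k-q_k)$. Since $\bar y_k\in[-1,1]$, inequality \eqref{eq:root} gives $\E[W_k^\top g_k\mid\F_k]\leq1$. Therefore
\[
\E\|W_{k+J}\|^2\leq\E\|W_k\|^2+2+\sigma^2\leq\E\|W_k\|^2+2\sigma^2.
\]
Summing over $k<T$ gives $\sum_{j<J}\E\|W_{T+j}\|^2\leq2\sigma^2T$. By \eqref{eq:sum} and the Cauchy--Schwarz inequality, $\E\|\sum_{k<T}g_k\|^2\leq2\sigma^2JT$, and the claim follows.

(2) We use the potential $\Phi_k=W_k^\top\Sigma_k^{-1}W_k$ of the second-order perceptron \cite{ccg}. Put $a_k=W_k^\top\Sigma_k^{-1}g_k$ and $\ell_k=g_k^\top\Sigma_k^{-1}g_k\geq0$. Since $|y_k|\leq1$, inequality \eqref{eq:root} gives $a_k\leq1/(k+1)$. By the Sherman--Morrison formula,
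\[
\Phi_{k+J}-\Phi_k=2a_k+\ell_k-\frac{(a_k+\ell_k)^2}{1+\ell_k}=\frac{2a_k+\ell_k-a_k^2}{1+\ell_k}\leq\frac2{k+1}+\log(1+\ell_k).
\]
Moreover, $1+\ell_k=\det\Sigma_{k+J}/\det\Sigma_k$. Because $\|g_k\|\leq2$ and $D\geq2$, the inequality between the arithmetic and geometric means gives $\log\det\Sigma_{T+j}\leq D\log(1+4T/D)\leq D\log(1+2T)$ for $j<J$. Summing over $k<T$ and using $JD\geq4$, we obtain
\[
\sum_{j<J}\Phi_{T+j}\leq4\log(1+T)+JD\log(1+2T)\leq\Gamma.
\]
By \eqref{eq:sum} and the Cauchy--Schwarz inequality,
\[
\Big|\sum_{k<T}v^\top g_k\Big|^2\leq\Big(\sum_{j<J}\Phi_{T+j}\Big)\Big(\sum_{j<J}v^\top\Sigma_{T+j}v\Big).
\]
The last factor equals $J\|v\|^2+\sum_{k<T}(v^\top g_k)^2$.\qed

\subsection{Proof of Lemma \ref{le:nonexpansive}}

Let $u_k=q_k-\phi(X_k)^\top\theta$ and $z_k=\bar y_k-\phi(X_k)^\top\theta$, and write $U=\|u_k\|_T$ and $Z=\|z_k\|_T$. We may assume that $\zeta:=U-Z>0$. The vector $v=\chi(\sqrt2\,(1,-\theta))$ satisfies
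\[
v^\top\psi(q_k,X_k)=u_k^{p-1},\qquad\|v\|=M^{p-1}.
\]
Hence $\E[v^\top g_k\mid\F_k]=u_k^{p-1}(z_k-u_k)$. As $p$ is even, $u_k^p=|u_k|^p$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
TU^{p-1}\zeta\leq\sum_{k<T}\E\big[u_k^p-u_k^{p-1}z_k\big]\leq\E\Big|\sum_{k<T}v^\top g_k\Big|.
\end{equation}

Consider the identity gain. Using $\zeta\leq U$, Lemma \ref{le:calibration} (1) and $M\geq\sqrt2$, we get
\[
\zeta^p\leq M^{p-1}\sqrt{2\sigma^2J/T}\leq M^pr_T^p.
\]

Now consider the matrix gain. Since $|u_k|\leq M$ and $|y_k-q_k|\leq2$, we have $(v^\top g_k)^2\leq4M^{p-2}u_k^p$. By Lemma \ref{le:calibration} (2) and Jensen's inequality, the right side of \eqref{eq:holder} is at most
\[
c_1+c_2\sqrt{TU^p},\qquad c_1=M^{p-1}\sqrt{J\Gamma},\qquad c_2=2\sqrt{\Gamma M^{p-2}}.
\]
Multiply by $(\zeta/U)^{p-1}$, which is at most $(\zeta/U)^{p/2}\leq1$. This gives $T\zeta^p\leq c_1+c_2\sqrt{T\zeta^p}$, and hence $T\zeta^p\leq2c_1+c_2^2$. Since $\Gamma\geq4J$ and $M^2\geq2$, we have $2c_1\leq\Gamma M^p$ and $c_2^2\leq2\Gamma M^p$. Thus $\zeta^p\leq3\Gamma M^p/T=M^pr_T^p$.\qed

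\subsection{Proof of Corollary \ref{cor:free}}

Let $\chi_i$ be the monomial map of degree $i$. Since $t/(2-t)=\sum_{i\geq1}2^{-i}t^i$ on $[-1,1]$, the new kernel corresponds to the map
\[
\psi(q,x)=\big(2^{-i/2}\chi_i((q,\phi(x))/\sqrt2)\big)_{i\geq1}
\]
into a Hilbert space. This map is continuous in $q$ and has norm at most one. Therefore \eqref{eq:root} and Lemma \ref{le:calibration} (1) remain valid. In the proof of Lemma \ref{le:nonexpansive}, let $v$ equal $\chi_{p-1}(2(1,-\theta))$ in block $p-1$ and zero elsewhere. The only change is that $M$ becomes $2\sqrt{1+\|\theta\|^2}$. The inequality $M+2\leq4(1+\|\theta\|)$ still holds.\qed

\subsection{Proof of Corollary \ref{cor:markov}}

If $J>T$, then $r_T\geq1$ and the bound is trivial. Let $J\leq T$. For $k\geq J-1$, the function $f_k$ is $\F_{k-J+1}$-measurable, and the law of $X_k$ given $\F_{k-J+1}$ is within $1/T$ of $\mu$. Hence
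\[
\E\|f_k-f^*\|_{p,\mu}^p\leq\E|q_k-f^*(X_k)|^p+2^p/T.
\]
For each $k<J-1$ the left side is at most $2^p$. Averaging gives
\[
\E\|f_K-f^*\|_{p,\mu}^p\leq\|q_k-f^*(X_k)\|_T^p+2^pJ/T.
\]
Take $p$-th roots, and use $(J/T)^{1/p}\leq r_T$ and Theorem \ref{thm:sa}.\qed

\section{Proofs of the Technical Results in Section \ref{sec:rl}}\label{app:rl}

\subsection{Proof of Proposition \ref{prop:contraction}}

Since $Q^*=\HH(Q^*)$, Jensen's inequality gives
\begin{align*}
|\HH(Q)(X_k)-Q^*(X_k)|^p&\leq\gamma^p\sum_{s'}P(s'\mid X_k)\max_{a'}|Q(s',a')-Q^*(s',a')|^p\\
&\leq\gamma^p\sum_{s',a'}P(s'\mid X_k)\,|Q(s',a')-Q^*(s',a')|^p.
\end{align*}
Now apply Assumption \ref{as:explore} and $\gamma^p/\eta=\rho^p$.\qed

\subsection{Proof of Theorem \ref{thm:q}}

The targets in \eqref{eq:q} lie in $[-1,1]$ and have conditional mean $\HH(f_{k+1})(X_k)$. So Assumption \ref{as:noise} holds with $\sigma=2$. Assumption \ref{as:contraction} holds by Proposition \ref{prop:contraction}.

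(1) This follows from Theorem \ref{thm:sa}.

(2) For $u\in\R^{\X}$ write $u^\sharp(s)=\max_a|u(s,a)|$. If $\hat a$ is greedy for $f$ at $s$, then
\begin{equation}\label{eq:greedy}
V^*(s)-Q^*(s,\hat a)\leq2(f-Q^*)^\sharp(s).
\end{equation}
The function $f_k$ is determined before $A_k$ is drawn, and each action has conditional probability at least $\eta$. Hence $\E[(f_k-Q^*)^\sharp(S_k)^p]\leq\eta^{-1}\E|q_k-Q^*(X_k)|^p$. Average over $k$, and use Jensen's inequality and part (1).

(3) The first bound follows from Corollary \ref{cor:markov}. Stationarity and Assumption \ref{as:explore} give $\mu(s',a')\geq\eta\sum_x\mu(x)P(s'\mid x)$. Write $(PV)(x)=\sum_{s'}P(s'\mid x)V(s')$. Bounding a maximum by a sum as above, we obtain for every $u$ that
\begin{equation}\label{eq:sharp}
\gamma\|Pu^\sharp\|_{p,\mu}\leq\rho\|u\|_{p,\mu},\qquad\|u^\sharp\|_{p,\nu}\leq\eta^{-1/p}\|u\|_{p,\mu}.
\end{equation}
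Let $u=f_K-Q^*$ and $G=Q^*-Q^{\hat\pi}$. By \eqref{eq:greedy},
\[
0\leq V^*-V^{\hat\pi}\leq2u^\sharp+G^\sharp.
\]
Since $G=\gamma P(V^*-V^{\hat\pi})$, the first inequality in \eqref{eq:sharp} gives $\|G\|_{p,\mu}\leq\rho(2\|u\|_{p,\mu}+\|G\|_{p,\mu})$. Therefore $2\|u\|_{p,\mu}+\|G\|_{p,\mu}\leq2\|u\|_{p,\mu}/(1-\rho)$. Apply the second inequality in \eqref{eq:sharp} and take expectations.

(4) By Corollary \ref{cor:free}, the upper limit is at most $2\Err_\infty(\theta)/(1-\gamma\eta^{-1/p})$ for every $\theta$ and every even $p>p^*$. The algorithm does not depend on $p$, so we may let $p\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor:poly}}

In setting (b) the chain restarts with probability $1/2$ at each step. It therefore has a unique stationary distribution $\mu$, with $\mu(s,a)\geq\nu(s)/(2m)$, and $t_{1/T}\leq\lceil\log_2T\rceil$. The choice of $p$ gives $\eta^{-1/p}\leq e^{(1-\gamma)/2}\leq\min\{2,\gamma^{-1/2}\}$. Hence $1-\rho\geq1-\sqrt\gamma\geq(1-\gamma)/2$. For $\|\theta\|\leq B$, Theorem \ref{thm:q} (3) bounds the expected loss by
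\[
\frac{32\,\Err_\infty(\theta)+96(1+B)\,r_T}{(1-\gamma)^2}.
\]
Since $T\geq2^{12}$, we have $4J\leq\sqrt T$, and so $r_T\leq T^{-1/(4p)}$. This proves the error bound.

For the running time, use \eqref{eq:kernel}. The inner products needed for one value $f_k(x)$ cost $O(Td)$ operations, and each evaluation of $h_{k,x}$ then costs $O(Tp)$. The polynomial is $pT$-Lipschitz on $[-1,1]$, so bisection stops after $O(\log(pT))$ evaluations. Each step of the algorithm needs $m+1$ such values. Likewise, each action of $\hat\pi$ is computed from $m$ values.\qed

\subsection{Proof of Theorem \ref{thm:weights}}

By construction $\|\theta_{j+1}-\theta_j\|\leq b_j$, so the sequence converges. Fix $\theta$ and let $\Err=\|Q_\theta-Q^*\|_\infty$.

\emph{One run.} Consider a run in epoch $j$, and condition on the $\sigma$-algebra $\F_k$ at its starting time. Write $b=b_j$ and $n=4^jn_*$, and suppose that
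\begin{equation}\label{eq:induct}
\|\theta_j-\theta\|\leq b,\qquad\Err\leq cb/288.
\end{equation}
We apply Theorem \ref{thm:sa} to
\[
\tilde\HH(f)=\frac{\HH(Q[f])-Q_{\theta_j}}{6b},\qquad f^*=\frac{Q^*-Q_{\theta_j}}{6b},\qquad\vartheta=\frac{\theta-\theta_j}{6b}.
\]
By \eqref{eq:induct}, $|f^*|\leq1/3$, so $Q[f^*]=Q^*$ and $f^*$ is a fixed point of $\tilde\HH$. For every $f$,
\[
|Q[f]-Q^*|=6b\,|\operatorname{clip}(f)-f^*|\leq\min\{4b,\ 6b\,|f-f^*|\}.
\]
The first bound gives $|\tilde\HH(f)-f^*|\leq2/3$, so $\tilde\HH$ maps $[-1,1]^{\X}$ into itself. The second bound and Proposition \ref{prop:contraction} give Assumption \ref{as:contraction}.

Next, $|\mathcal R(X_k)+\gamma V^*(S_k')-Q^*(X_k)|\leq2$. The numerator in \eqref{eq:recenter} is thus at most $2+4b+2b$ in absolute value. It follows that $|y_k-q_k|\leq2+1/(3b)$, and Assumption \ref{as:noise} holds with $\sigma=3\cdot2^j$. Hence $r_n=(18/n_*)^{1/(2p)}\leq c/3000$.

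We have $\|\vartheta\|\leq1/6$ and $|\phi^\top\vartheta-f^*|\leq\Err/(6b)$. Let $L\geq0$ be given by $L^2=\frac1n\sum_k(q_k-\phi(X_k)^\top\vartheta)^2$, where the sum is over the run. Since $p\geq2$, Theorem \ref{thm:sa} and the triangle inequality give
\[
\E L\leq\frac{\Err/(2b)+5r_n}{1-\rho}\leq\frac{c/576+c/600}{1-\rho}\leq\frac{\sqrt\kappa}{288}.
\]
By Markov's inequality and Assumption \ref{as:excite}, with probability at least $3/4$ we have both $L\leq\sqrt\kappa/36$ and $\frac1n\sum_k\phi(X_k)\phi(X_k)^\top\succeq\kappa I$. Least squares is an orthogonal projection, so on this event
\[
\kappa\|\hat\vartheta-\vartheta\|^2\leq\frac1n\sum_k\big(\phi(X_k)^\top(\hat\vartheta-\vartheta)\big)^2\leq L^2.
\]
The candidate is then within $b/6$ of $\theta$. Call such a candidate good.

\emph{One epoch.} Under \eqref{eq:induct}, each candidate is good with probability at least $3/4$ given the earlier runs. By the Azuma--Hoeffding inequality, more than half are good, except with probability at most $e^{-N_j/8}\leq\beta/((j+1)(j+2))$. In that case every good candidate is eligible in step (3), and every eligible candidate is within $b/3$ of a good one. The chosen candidate is therefore within $b/2$ of $\theta$. The projection is onto a ball that contains $\theta$, so $\|\theta_{j+1}-\theta\|\leq b_{j+1}$.

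\emph{All epochs.} Let $j_*$ be the least $j$ with $\Err>cb_j/288$, and let $j_*=\infty$ if $\Err=0$. The failure probabilities sum to at most $\beta$. By induction, with probability at least $1-\beta$ we have $\|\theta_j-\theta\|\leq b_j$ for all $j\leq j_*$. For $j>j_*$ we then have $\|\theta_j-\theta\|\leq b_{j_*}+\sum_{i\geq j_*}b_i=3b_{j_*}$. Thus
\[
\|\theta_j-\theta\|\leq\max\{b_j,\ 864\,\Err/c\}\qquad\text{for all }j.
\]
Finally, suppose that exactly $j$ epochs are complete after $T$ samples. Then $T\geq4^{j-1}$, so $j+2\leq3+\log T$ and $N_j\leq17\log((3+\log T)/\beta)$. Also $T<\sum_{i\leq j}N_i4^in_*\leq\frac43N_j4^jn_*$. Therefore
\[
b_j^2=4^{-j}B^2\leq\frac{23B^2n_*}{T}\log\frac{3+\log T}{\beta},
\]
which completes the proof.\qed

\subsection{Verification of Assumption \ref{as:excite}}\label{app:excite}

Consider a Markov chain with $\Lambda=\E_\mu[\phi\phi^\top]\succeq2\kappa I$, and let $\tau=t_{1/4}$. After $t$ steps, the total variation distance to $\mu$ is at most $2^{-\lfloor t/\tau\rfloor}$ \cite[Section 4.5]{lp}. In Frobenius norm, the matrices $\xi_i=\phi(X_i)\phi(X_i)^\top-\Lambda$ therefore satisfy $\|\xi_i\|_F\leq2$ and $\|\E[\xi_{i+t}\mid\F_i]\|_F\leq2\cdot2^{-\lfloor t/\tau\rfloor}$. Expanding the square gives
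\[
\E\Big[\Big\|\sum_{i=k}^{k+n-1}\xi_i\Big\|_F^2\ \Big|\ \F_k\Big]\leq8n\sum_{t\geq0}2^{-\lfloor t/\tau\rfloor}=16n\tau.
\]
For $n\geq128\tau/\kappa^2$, the average of the $\xi_i$ has norm above $\kappa$ with probability at most $1/8$.

Now consider setting (a) with communicating states. Given any history, each pair $(s,a)$ is visited in the next $|\mathcal S|$ steps with probability at least some $c_0>0$. Apply the Azuma--Hoeffding inequality to consecutive blocks of $|\mathcal S|$ steps, and take a union bound over pairs. For all large $n$, with conditional probability at least $7/8$, every pair has frequency at least $c_0/(2|\mathcal S|)$. Linear independence makes $\sum_x\phi(x)\phi(x)^\top$ positive definite, and the assumption follows.

\subsection{Proof of Proposition \ref{prop:lower}}

Let $n=\lceil\log(2T)/\log(1/\eta)\rceil$. The states are $0,\dots,n$, and $S_0=0$. Action 1 moves from $s<n$ to $s+1$. Every other state-action pair leads to state 0. The reward is $(1-\gamma)\theta^*$ at state $n$ and zero elsewhere. The behavior policy takes action 1 with probability $\eta$. Let $\phi$ be the function $Q^*$ of the MDP with $\theta^*=1$.

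Clearly $Q^*=\theta^*\phi$ and $\phi\leq1$. From every pair, state $n$ can be reached within $n+1$ steps. Hence $\phi\geq(1-\gamma)\gamma^{n+1}\geq\lambda$, because $\gamma^n\geq\gamma(2T)^{-1/p^*}$. This proves (1).

The chain is irreducible and has a self-loop. From every pair, the state two steps later is 0 with probability at least $1/2$. This minorization gives the mixing bound in (2).

The event $S_k=n$ requires that the previous $n$ actions all equal 1. Thus state $n$ occurs among $S_0,\dots,S_{T-1}$ with probability at most $T\eta^n\leq1/2$. Run both MDPs, and the estimators, with the same randomness. With probability at least $1/2$ the data, and hence the estimates, coincide. On this event the two errors $\|\hat Q-Q^*\|_{1,\mu}$ sum to at least $\|\phi\|_{1,\mu}\geq\lambda$, and one of the two errors $|\hat\theta-\theta^*|$ is at least $1/2$. Taking expectations proves (3).\qed

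\end{document}
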